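\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}\newcommand{\bA}{\mathbb A}
\newcommand{\fg}{\mathfrak g}\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cK}{\mathcal K}\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}\newcommand{\cD}{\mathcal D}
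\newcommand{\hG}{\widehat\Gamma}\newcommand{\hL}{\widehat\Lambda}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Ind}{\textup{(Ind)}}
\newcommand{\Indab}{\textup{(Ind$^{\ab}$)}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}

\title{A Cobham theorem for expansive endomorphisms\\ of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{quote}\small
\noindent\textbf{Abstract.} Let $\Gamma$ be a finitely generated torsion-free nilpotent group and $\Phi$ a finite family of expansive endomorphisms of $\Gamma$, which need not commute. Suppose that no powers of these endomorphisms define a common filtration by lattices on a non-zero rational subquotient of the Lie algebra. Then a subset of $\Gamma$ is automatic for every member of $\Phi$ if and only if it is a Boolean combination of periodic sets and of translates of invariant half-spaces in invariant subgroups. The condition is necessary. If it holds merely on the abelianisation, every minimal subshift containing an automatic point for each member of $\Phi$ is finite. The proof identifies automaticity with a symmetry in the adelic completion of $\Gamma$, and then exploits the whole group generated by the bases.
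\end{quote}

\section{Introduction}\label{sec:intro}

Throughout, $\N=\{0,1,2,\dots\}$. A subset of $\Z^d$ is \emph{$k$-automatic} when a finite automaton can decide membership from the base-$k$ digits of the coordinates. Very few sets have this property in two unrelated bases.

\begin{theorem*}[Cobham, 1969 \cite{Cobham}; Semenov, 1977 \cite{Semenov}]
If the integers $k,l\ge2$ have no common positive power, the subsets of $\Z^d$ which are both $k$- and $l$-automatic are the Boolean combinations of periodic sets and rational half-spaces.
\end{theorem*}

A base is here an endomorphism of a group which expands distances and has image of finite index. A finitely generated group with such an endomorphism has polynomial growth, by an argument of Franks, and is therefore virtually nilpotent by Gromov's theorem \cite{Gromov}. Up to finite index, torsion-free nilpotent groups are thus the natural domain of Cobham's theorem. We prove the theorem on all these groups, for arbitrary expansive endomorphisms, under a hypothesis which is necessary and sufficient.

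\subsection{From number fields to nilpotent groups}
Automatic sequences on a group with an expansive endomorphism were studied by von Haeseler \cite{vonHaeseler}. Bell and Moosa \cite{BellMoosa} and Hawthorne \cite{Hawthorne} developed the abelian theory. Beckus, Hartnick and Pogorzelski \cite{BHP} constructed many aperiodic substitution systems on non-abelian nilpotent groups.

The published comparisons of two bases which we know concern abelian groups. Bustos-Gajardo, Fokkink and Yassawi \cite{BFY} proved the conjecture of Hansel and Safer \cite{HS} on the Gaussian integers. Chiera and Safer \cite{CS1} treated two expansive elements of any number field. Burnett \cite{Burnett} considered certain commuting similarities of $\Z^d$, and Chiera and Safer \cite{CS2} then settled the case of arbitrary finite families of similarities. They also determined which semilinear sets are automatic for a given family of expansive matrices.

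In \cite[\S10.3]{CS1} they raise the problem for non-abelian groups, and point out that even the form of the conclusion has to be found. The earlier methods meet two obstacles there. An expansive endomorphism of a non-abelian nilpotent group is never a Euclidean similarity of the Lie algebra, since its eigenvalues on commutators are products of its eigenvalues on the abelianisation. Moreover, automatic sets are preserved by translations on one side only.

\subsection{The main theorem}\label{ssec:intromain}
Let $\Gamma$ be a finitely generated torsion-free nilpotent group, $G$ its rational Mal'cev completion and $\fg$ the Lie algebra of $G$ over $\Q$. A \emph{rational subgroup} of $G$ is the exponential of a subalgebra of $\fg$. An injective endomorphism $\varphi$ of $\Gamma$ extends to an automorphism of $G$ and of $\fg$. It is \emph{expansive} if all its eigenvalues on $\fg$ have absolute value greater than $1$.

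Choose a set of digits $D\subseteq\Gamma$ representing the cosets $\varphi(\Gamma)d$. A set $E\subseteq\Gamma$ is \emph{$\varphi$-automatic} if repeated application of the operations
\[
 E\longmapsto E_d=\{x\in\Gamma:\varphi(x)d\in E\}\qquad(d\in D)
\]
produces only finitely many sets. These sets are the states of an automaton reading an expansion $\varphi^{n-1}(d_n)\cdots\varphi(d_2)d_1$ from its least significant digit. Changing or enlarging $D$ does not affect the notion (Proposition~\ref{prop:criterion}). A function with finitely many values is automatic if its level sets are.

Let $\Phi$ be a non-empty finite family of expansive endomorphisms of $\Gamma$. A set is \emph{$\Phi$-automatic} if it is automatic for every member of $\Phi$. A subspace of $\fg$, or a rational subgroup of $G$, is \emph{stable} if each $\varphi\in\Phi$ has a positive power preserving it. A \emph{stable subquotient} is a quotient $W$ of two stable subspaces. A \emph{common filtration} on $W$ is a sequence of lattices $\Lambda_0\supseteq\Lambda_1\supseteq\cdots$ of full rank in $W$ such that, for some exponents $r_\varphi\ge1$,
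\[
 \varphi^{r_\varphi}\Lambda_n=\Lambda_{n+1}\qquad(\varphi\in\Phi,\ n\in\N).
\]
Our hypothesis is the following.
\[
 \Ind\quad\text{No non-zero stable subquotient of $\fg$ carries a common filtration.}
\]

A subset of $\Gamma$ is \emph{periodic} if it is a union of cosets of a normal subgroup of finite index. A \emph{half-coset} is a set
\[
 \{x\in\Gamma\cap L:\chi(x)\ge0\}\,\gamma,
\]
where $\gamma\in\Gamma$, $L$ is a stable rational subgroup and $\chi:L\to\Q$ is a homomorphism, possibly zero, with stable kernel. A \emph{polyhedral} set is a finite Boolean combination of periodic sets and half-cosets.

\begin{theorem*}[Theorem~\ref{thm:main} and Proposition~\ref{prop:necessity}]
Under \Ind, a subset of $\Gamma$ is $\Phi$-automatic if and only if it is polyhedral. If \Ind{} fails, some $\Phi$-automatic set is not polyhedral, even when the stability requirements are removed from the definition of a half-coset.
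\end{theorem*}

For dilations of integer ratios $k$ and $l$ of a positively graded group, \Ind{} is the multiplicative independence of $k$ and $l$. For $\Z^d$ we recover the theorem of Cobham and Semenov.

For expansive integers $\alpha,\beta$ of a number field $K$, a common filtration forces some $\alpha^r/\beta^s$ to be a unit. If $\Q(\alpha^r,\beta^s)=K\ne\Q$ for all $r,s\ge1$, the only stable subspaces are $0$ and $K$, and a polyhedral set is periodic outside a finite set. This gives the main theorem of \cite{CS1}.

\subsection{Minimal subshifts}
Cobham's theorem has a dynamical form, due to Fagnot \cite{Fagnot} for sequences and to Durand \cite{Durand} for scalar bases in higher dimension. In that form the two bases need not have an automatic configuration in common. Write \Indab{} for condition \Ind{} with $\fg$ replaced by $G^{\ab}=G/[G,G]$.

\begin{theorem*}[Theorem~\ref{thm:dynamical}]
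Under \Indab, a minimal subshift on $\Gamma$ which contains a $\varphi$-automatic point for each $\varphi\in\Phi$ is finite.
\end{theorem*}

This supplies an analogue of Fagnot's theorem for general expansion matrices, as sought by Cabezas and Leroy \cite[Question~7.2]{CL}. It also answers \cite[Question~10.6]{CS1}; see Corollary~\ref{cor:factors}.

\begin{example}[The Heisenberg group]
Let $\Gamma=\Z^2\times\Z$ with product $(x,z)(x',z')=(x+x',z+z'+\det(x,x'))$. Each expansive matrix $M\in M_2(\Z)$ defines an expansive endomorphism $(x,z)\mapsto(Mx,z\det M)$. We identify $\Z^2$ with $\Z[i]$.

The pair $(2,3)$ satisfies \Ind. The stable subgroups other than $1$ and $G$ are the centre, the rational lines in the plane $z=0$ and the rational planes containing the centre. A set automatic in both bases can involve any rational linear inequality in $x$, but an inequality in $z$ only within a coset of a proper subgroup.

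The pair $(2+i,3+2i)$ satisfies \Ind, and its stable subgroups are $1$, the centre and $G$. A set is automatic in both bases exactly when it is periodic outside finitely many cosets of the centre, and is eventually periodic towards each end of each of these cosets.

The pair $(2+i,2-i)$ satisfies \Indab{} but not \Ind, because both bases multiply the centre by $5$. The set $\{(0,5^n):n\in\N\}$ is automatic in both bases. Nevertheless, no infinite minimal subshift contains an automatic point for each of them.
\end{example}

\subsection{Idea of the proof}
\emph{Automaticity is a symmetry.} A set $E$ is $\varphi$-automatic exactly when, for some $r\ge1$, the sets $E$ and $\varphi^r(E)$ are locally translates of each other in the profinite topology. Automorphisms with this property form a group. We may therefore use all words in suitable powers of the bases and their inverses, with no commutativity assumption.

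\emph{An alternative.} Under \Indab, this group contains either an integral element with a contracting complex eigenvalue, or two expansive integral elements whose $p$-adic isometric directions differ. We use this to show that a nowhere dense closed automatic set is, somewhere, confined to a fibre of an abelian quotient.

\emph{Removing singularities.} We apply that result to the set of points at which the closure of $E$ is not a finite union of cosets. Alternating between two bases carries points away from the exceptional fibre without changing the local structure, so there are no such points. Taking differences along a central subgroup then allows an induction on the dimension.

\emph{What we cite and what we prove.} We use standard facts on nilpotent groups, adeles and linear algebraic groups, and no earlier case of Cobham's theorem. Several ideas are adapted from other work. The two cases of our alternative extend the contracting rays and the different supports of \cite{CS1}. Lemmas~7.2 and~7.6 and the fibre theorem of that paper are the models for Step~1 of Theorem~\ref{thm:alternative}, for \S\ref{ssec:contracting} and for \S\ref{ssec:isometric}, and the symmetry criterion extends its transfer theorem. Bounded kernels, their behaviour under projection, and the abelian polyhedral sets appear in \cite{CS2}. So does an induction by differences and quotients, in the tradition of Muchnik \cite{Muchnik}. The use of isometric directions goes back to Katok and Spatzier \cite{KS}, and that of limits of minimal rank to the theory of proximal maps \cite{AMS}. Lemma~\ref{lem:green} is an adelic form of Green's theorem \cite{AGH}, proved by Parry's method \cite{Parry}.

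\medskip\noindent\emph{Organisation of the paper.} Section~\ref{sec:kernels} establishes the symmetry criterion and Section~\ref{sec:group} the alternative. Sections~\ref{sec:thin} and~\ref{sec:closures} describe closed automatic sets. Section~\ref{sec:main} proves the main theorem and the necessity of its hypothesis. Section~\ref{sec:subshifts} treats subshifts and ends with two questions.

\section{Kernels and symmetries}\label{sec:kernels}

\subsection{Completions}\label{ssec:completions}
We identify $G$ with $\fg$, equipped with the Baker--Campbell--Hausdorff product. Extending scalars to $\R$, to $\Q_p$ and to the finite adeles gives groups $G_\R$, $G_p$ and $G_f$. Put $G_\bA=G_f\times G_\R$. We use the same subscripts for rational subgroups, quotients and vector spaces. \emph{Topological terms refer to $G_f$ unless another space is named.} The following facts are standard \cite{Raghunathan,PR}.
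\begin{enumerate}[label=\textup{(F\arabic*)},nosep]
\item $G$ is dense in $G_f$, and is discrete and cocompact in $G_\bA$. Every compact subset of $G_f$ lies in a compact open subgroup. For each compact open subgroup $U$ there is a compact $C\subseteq G_\R$ with $G_f=U(G\cap C)$.
\item The closure $\hG$ of $\Gamma$ is its profinite completion, and $\hG\cap G=\Gamma$. The closure of any subgroup of $G$ is open in $L_f$, where $L$ is the least rational subgroup containing it. We have $L=G$ exactly when the image of the subgroup spans $G^{\ab}$.
\item If $h$ is an expansive automorphism and the $b_i$ lie in a fixed finite subset of $G$, the products $h^{-1}(b_1)\cdots h^{-n}(b_n)$, in this or the reverse order, are bounded in $G_\R$. Indeed, the distances from the factors to $1$ in a left-invariant Riemannian metric decrease geometrically.
\end{enumerate}

An automorphism $h$ of $G$ is \emph{integral} if its eigenvalues are algebraic integers. It is a \emph{base} if it is integral and expansive. Both properties can be tested on $G^{\ab}$, because the eigenvalues on $\fg$ are products of those on $G^{\ab}$.

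An \emph{affine map} with \emph{linear part} $h\in\operatorname{Aut}(G)$ is a map $\sigma(x)=\eta h(x)$ of $G_f$, where $\eta\in G_f$. Putting $h_\sigma(u)=\eta h(u)\eta^{-1}$, we have
\[
 \sigma(ux\gamma)=h_\sigma(u)\,\sigma(x)\,h(\gamma).
\]
Suppose that $h$ is integral. Then $h_\sigma$ has integral eigenvalues at every prime and preserves the standard lattice at almost every prime. It therefore maps some compact open additive subgroup of $\fg_f$ into itself, and sufficiently divisible multiples of that subgroup are subgroups of $G_f$. Thus there are arbitrarily small compact open subgroups $U$ with $h_\sigma(U)\subseteq U$. We call these \emph{$h_\sigma$-invariant}. By (F1) there are also arbitrarily large ones.

The powers of an integral $h$ lie in a profinite monoid. Hence $h^{n!}$ converges to an idempotent endomorphism $e_h$ of $G_f$. For an $h$-invariant $U$,
\[
 e_h(U)=U\cap e_h(G_f)=\bigcap_{n}h^n(U),
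\]
and $h$ restricts to an automorphism of this group.

\subsection{Automaticity as a symmetry}
All subsets of $G_f$ whose symmetries or kernels we consider are relatively compact.

\begin{definition}
Write $E\approx E'$ if every point of $\overline E$ has a neighbourhood on which $E$ agrees with $E'\gamma$ for some $\gamma\in G$, and likewise with $E$ and $E'$ interchanged. A \emph{symmetry} of $E$ is an affine map $\sigma$ with $\sigma(E)\approx E$.
\end{definition}

The relation $\approx$ is an equivalence relation preserved by affine maps, so the symmetries of $E$ form a group. Let $\sigma$ be a symmetry. By compactness, there are a compact open subgroup $U_0$ and a function $b:U_0\overline E\to G$, constant on each of the finitely many cosets $U_0\xi$, such that
\[
 T(\xi)=\sigma(\xi)b(\xi)\qquad\text{satisfies}\qquad T(\xi)\in E\iff\xi\in E.
\]
We call $T$ a \emph{carry map} of $\sigma$. It maps $\overline E$ into itself, and for $\xi\in\overline E$ and every subgroup $U\subseteq U_0$,
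\begin{equation}\label{eq:carry}
 h_\sigma(E\xi^{-1}\cap U)=E\,T(\xi)^{-1}\cap h_\sigma(U).
\end{equation}

\begin{proposition}[Symmetry criterion]\label{prop:criterion}
For a base $h$ and a set $E\subseteq G_f$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item For some $h$-invariant $U\supseteq E$ and some set $D\subseteq G\cap U$ representing the cosets $h(U)d$, the operations $K\mapsto\{u\in U:h(u)d\in K\}$ produce finitely many sets from $E$.
\item Some positive power of $h$ is a symmetry of $E$.
\item For every compact open subgroup $U$ and every compact $C\subseteq G_\R$, there are finitely many \emph{kernels}
\[
 \{u\in U:h^n(u\gamma)\in E\}\qquad(n\in\N,\ \gamma\in G\cap C).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(i)$\Rightarrow$(ii). Let $\cK_n$ be the family of sets obtained after exactly $n$ operations. Since $\cK_n$ determines $\cK_{n+1}$, we have $\cK_n=\cK_{n+r}$ for some $n$ and some $r\ge1$. The traces of $E$ on the cosets $h^n(U)c\subseteq U$ are sets $h^n(K)c$, with $c\in G$ and $K\in\cK_n$, and every $K\in\cK_n$ occurs. Hence $h^r(E)$ is made up of rational right translates of the sets $h^{n+r}(K)$, $K\in\cK_n$, lying in distinct cosets of $h^{n+r}(U)$. The set $E$ has the same description with $\cK_{n+r}$. Thus $h^r(E)\approx E$.

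(ii)$\Rightarrow$(iii). Let $g=h^r$ be a symmetry and $T$ a carry map of $g^{-1}$. First take an $h$-invariant $U\subseteq U_0$. If $g^n(U\gamma)$ meets $E$, we can apply $T$ to this coset $n$ times, and the $i$-th carry $b_i$ is constant on it. We obtain
\[
 T^n(g^n(u\gamma))=u\gamma',\qquad \gamma'=\gamma\,g^{1-n}(b_1)\cdots g^{-1}(b_{n-1})\,b_n.
\]
The kernel is therefore $E\gamma'^{-1}\cap U$. The element $\gamma'\in G$ lies in $UE$ and is bounded in $G_\R$ by (F3), so it takes finitely many values by (F1).

For any other subgroup $U'$ and exponent $rn+i$, with $0\le i<r$, cover $h^i(U')$ by finitely many cosets $Ut$ with $t\in G$. The kernel is determined by $i$ and by the kernels just considered at the points $t\,h^i(\gamma)$.

(iii)$\Rightarrow$(i). For any $U$ and $D$, the sets in (i) are kernels at the points $h^{-1}(d_n)\cdots h^{-n}(d_1)$. These points are bounded in $G_\R$ by (F3).
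\end{proof}

We call $E$ \emph{$h$-automatic} when these conditions hold. Taking $U=\hG$ shows that this extends the definition in the Introduction. By (ii), all positive powers of $h$ have the same automatic sets.

\emph{Normalisation.} Replacing members of $\Phi$ by positive powers changes neither the automatic sets, nor the stable subspaces, nor \Ind{} and \Indab. We assume from now on that each group $\langle\varphi\rangle$ has connected Zariski closure. This persists for further powers and on stable subquotients. Every stable subspace is then preserved by every $\varphi\in\Phi$.

\subsection{Operations on automatic sets}

\begin{lemma}[Operations]\label{lem:operations}
Let $h$ be a base.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item The $h$-automatic sets are closed under finite unions, differences and right translation by $G$. They include $O$ and $O\cap G$ for every compact open set $O$.
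\item Every symmetry of $E$ is a symmetry of its closure, its interior and its boundary.
\item Let $L$ be a rational subgroup with $h(L)=L$, and let $E$ be $h$-automatic. Then $E\cap L_f$ is $h$-automatic in $L_f$. If $L$ is normal, the image of $E$ in $(G/L)_f$ is $h$-automatic. An $h$-automatic subset of $L_f$ is $h$-automatic in $G_f$.
\item If $h$ is the linear part of a symmetry of $E$, then $h$ is a symmetry of a left translate of $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Kernels commute with unions and differences. We have $E\gamma\approx E$, and every automorphism is a symmetry of $O$ and of $O\cap G$, by density of $G$. This proves (i). Part (ii) holds because these operations are local.

In (iii), the first assertion follows by restricting kernels and the last from the definition of a symmetry. For the image, lift a bounded set of points of $G/L$ to a bounded set of points $\gamma\in G$, using a rational linear section. Write $L_f=(L_f\cap U)(L\cap C')$ with $C'\subseteq L_\R$ compact. The kernel of the image at $\gamma L$ is the union of the images of the kernels of $E$ at the points $l\gamma$, with $l\in L\cap C'$. There are finitely many such unions.

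For (iv), the equation $\xi=\eta h(\xi)$ can be solved step by step along the lower central series, since $1-h$ is invertible on each layer. Then $h$ is a symmetry of $\xi^{-1}E$.
\end{proof}

\begin{lemma}[Finitely many germs]\label{lem:germs}
Let $E$ be $h$-automatic and $U$ a compact open subgroup. There is a $\kappa$ such that, for every $x\in G_f$, every finite $F\subseteq G$ and all large $n$, the sets $E(x\gamma)^{-1}\cap h^n(U)$, $\gamma\in F$, take at most $\kappa$ values.
\end{lemma}
\begin{proof}
By (F1), write $h^{-n}(x)=u_n\gamma_n$ with $u_n\in U$ and $\gamma_n\in G\cap C$. The set in question is $h^n(Ku_n^{-1})$, where $K$ is the kernel of exponent $n$ at $\gamma_nh^{-n}(\gamma)$. For large $n$, these points lie in a fixed compact neighbourhood of $C$.
\end{proof}

\begin{proposition}[Converse]\label{prop:converse}
Every polyhedral set is $\Phi$-automatic.
\end{proposition}
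\begin{proof}
By Lemma~\ref{lem:operations}, it is enough to treat $E=\{x\in\Gamma:\chi(x)\ge0\}$, where $\chi:G\to\Q$ has stable kernel. After squaring $\varphi$, the homomorphism $\chi\circ\varphi$ is a positive multiple of $\chi$. The operations $E\mapsto E_d$ then produce sets $\{x\in\Gamma:\chi(x)\ge t\}$ with $t$ bounded. Since $\chi(\Gamma)$ is discrete in $\R$, there are finitely many of them.
\end{proof}

\section{The group generated by the bases}\label{sec:group}

In this section $W$ is a non-zero rational vector space, and the members of $\Phi$ are bases of $W$ mapping a lattice $\Lambda$ into itself. They are normalised as above.

\subsection{Commensurate bases}
We call $A,B\in\Phi$ \emph{commensurate} if, as $(n,m)$ runs through some infinite subset of $\N^2$, the matrices $A^{-n}B^m$ and their inverses have bounded denominators.

\begin{lemma}[Common filtrations]\label{lem:filtration}
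If some $A\in\Phi$ is commensurate with every $B\in\Phi$, then $W$ carries a common filtration.
\end{lemma}
\begin{proof}
Fix $B$. Along the given set, $\det(A^{-n}B^m)$ takes finitely many values. Hence $|\det A|^r=|\det B|^s$ for some $r,s\ge1$, and infinitely many of the pairs have the form $(n_0+rj,m_0+sj)$. The matrices $X_j=B^{-sj}A^{rj}$ thus have determinant $\pm1$ and, along a subsequence, bounded denominators.

They form an orbit of the linear operator $\Theta(X)=B^{-s}XA^r$. Over $\Q_p$, such an orbit is bounded or tends to infinity, as one sees by separating the eigenvalues of absolute value greater than $1$. Only primes dividing $\det B$ occur in the denominators. Hence all the $X_j$, and their inverses, have bounded denominators.

The $X_j$ therefore generate a finitely generated $\Theta$-invariant group, and are eventually periodic modulo every integer. So the lattices $X_j\Lambda$ are eventually periodic. Replacing $(r,s)$ by a multiple, we may assume that $X_j\Lambda$ is independent of $j\ge1$, with the same $r$ for every $B$. The lattices $\Lambda_n=A^{r(n+1)}\Lambda$ then satisfy $B^s\Lambda_n=\Lambda_{n+1}$.
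\end{proof}

A common filtration on $W$ induces one on each stable subspace, by intersection. Conditions \Ind{} and \Indab{} can thus be tested on composition factors.

\subsection{An alternative}

\begin{theorem}[The alternative]\label{thm:alternative}
Suppose that no non-zero stable subquotient of $W$ carries a common filtration. Then the group $H$ generated by $\Phi$ contains either
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item an integral element with an eigenvalue of absolute value less than $1$, or
\item two bases $g,h$ with $e_h(W_f)\not\subseteq e_g(W_f)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that both assertions fail. They then fail for the direct sum of the composition factors of $W$, so we may assume that $W$ is semisimple. We shall find a common filtration on a non-zero stable subspace.

\emph{1. Roots of unity.} All bases $g\in H$ have the same image $I=e_g(W_f)$. This image is $H$-invariant, since conjugates of bases are bases. Each generator, and hence all of $H$, acts by automorphisms of $I\cap\hL$, where $\hL$ is the closure of $\Lambda$. The quotient $V=W_f/I$ is a finite product of semisimple $H$-modules $V_p$ over the fields $\Q_p$. On $V$, the powers of every base tend to $0$.

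Let $Q\in H$ have powers which are bounded on $V$ but do not tend to $0$. Then $Q$ is integral and is not a base. As (a) fails, its eigenvalues have absolute value at least $1$, and some eigenvalue $\lambda$ has absolute value exactly $1$. For any such $\lambda$ we have $\lambda^{-1}=\bar\lambda$, so its set of conjugates is closed under inversion. All its conjugates therefore have absolute value $1$. By Kronecker's theorem,
\begin{equation}\label{eq:wall}
 \text{some eigenvalues of $Q$ are roots of unity, and the others have absolute value $>1$.}
\end{equation}

\emph{2. Limits of minimal rank.} Let $\overline H$ be the closure of the image of $H$ in $\prod_p\End(V_p)$. The rank of an element is the sum of the ranks of its components. The algebra $\mathcal A_p$ spanned by $H$ in $\End(V_p)$ is semisimple, so its trace form is non-degenerate. Hence each non-zero $x\in\overline H$ has a multiple $hx$, with $h\in H$, one of whose components has non-zero trace.

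Choose $P\in\overline H$ of minimal positive rank. By the preceding remark we can take it not nilpotent. Then $P^2$ has the same rank, so $V=\operatorname{im}P\oplus\ker P$. Let $e$ be the projector onto the first summand, and put
\[
 \cS_e=\{x\in\overline H:x=exe\ne0\}.
\]
By minimality, the elements of $\cS_e$ are invertible on $eV$, and they form a semigroup. Fix $p$ with $eV_p\ne0$ and put $\delta(x)=|\det(x|_{eV_p})|_p$. Use ultrametric operator norms with $\norm e=1$, taking the maximum over the components. We claim that
\begin{equation}\label{eq:group}
 \text{$\cS_e$ is a group with identity $e$, and $\{x\in\cS_e:\delta(x)\le1\}$ is bounded.}
\end{equation}

Take $\varphi\in\Phi$ and let $h,h'$ run through a finite subset of $H$ spanning $\mathcal A_p$. The ideal of $\mathcal A_p$ generated by $P$ contains a central idempotent $c\ne0$. Thus $\norm{c\varphi^n}$ is at most a constant times $\max_{h,h'}\norm{Ph\varphi^nh'P}$, for all $n\in\Z$. This maximum is therefore non-zero and tends to infinity as $n\to-\infty$. It tends to $0$ as $n\to+\infty$. So $\cS_e$ is unbounded and contains an element $y$ with $\norm y<1$.

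Suppose that $x_j\in\cS_e$, $\delta(x_j)\le1$ and $\norm{x_j}\to\infty$. Let $m_j$ be least with $\norm{y^{m_j}x_j}\le1$. Since $y$ is invertible on $eV$, these norms are bounded away from $0$ and $m_j\to\infty$. A limit point of $y^{m_j}x_j$ lies in $\cS_e$ and has $\delta=0$, which is impossible. This proves the second part of \eqref{eq:group}.

It follows that $\delta$ takes values on both sides of $1$. These values lie in $p^{\Z}$, so each $z\in\cS_e$ has a multiple $w=zz'$, with $z'\in\cS_e$, such that $\delta(w)=1$. The powers of $w$ are bounded, and $w^{n!}$ tends to an idempotent of $\cS_e$, necessarily $e$. A limit point of $z'w^{n!-1}$ is an inverse of $z$. This proves \eqref{eq:group}.

\emph{3. A trace with finitely many values.} The set $\Sigma=\{Q\in H:\norm{Q-e}<1\}$ is a non-empty semigroup, and its elements satisfy \eqref{eq:wall}. Choose $Q\in\Sigma$ with the least number $k\ge1$ of eigenvalues which are roots of unity, counted with multiplicity. Passing to a power, assume that these eigenvalues equal $1$ and that the Zariski closure $\mathbf T$ of $\langle Q\rangle$ is connected. Let $P_1$ be the spectral projector onto the generalised $1$-eigenspace $W_1\subseteq W$ of $Q$.

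Let $Q'\in\Sigma$. Over $\R$, the matrix $Q^{-n}P_1$ is polynomial in $n$, and $Q^{-n}(1-P_1)$ decreases exponentially. Each coefficient of the characteristic polynomial of $(Q^nQ')^{-1}$ is thus a polynomial in $n$ plus a term tending to $0$. By \eqref{eq:wall} these coefficients are bounded, so the polynomials are constant. Evaluating them at $n=0$, we see that the eigenvalues of $(Q^nQ')^{-1}$ converge to those of $Q'^{-1}P_1$.

At least $k$ of the former eigenvalues are roots of unity of degree at most $\dim W$, while $Q'^{-1}P_1$ has rank $k$. So $\tr(Q'^{-1}P_1)$ is a sum of $k$ such roots, and takes finitely many values on $\Sigma$. The Zariski closure $\mathbf S$ of the semigroup $\Sigma$ in $\mathrm{GL}(W)$ is a group. On its identity component $\mathbf S^0$ we obtain
\begin{equation}\label{eq:trace}
 \tr(gP_1)=k\qquad(g\in\mathbf S^0).
\end{equation}

\emph{4. The conjugates of $Q$ lie in $\mathbf S^0$.} Let $e'$ be the limit of $Q^{n!}$ on $V$. Since $\norm{e'-e}<1$, this idempotent also has minimal rank. Take $h\in H$ with $e'he\ne0$. By the remark on traces, $eh_1e'he\ne0$ for some $h_1\in H$. By \eqref{eq:group}, there is then a $w\in\overline H$ with $we'he=e$.

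Choose $h_2\in H$ close to $w$, $Q'\in\Sigma$ close to $e$, and $n\ge1$ with $Q^n$ close to $e'$. Every $Q^{nm}$, $m\ge1$, is at least as close to $e'$, so $h_2Q^{nm}hQ'\in\Sigma$. Hence $h_2\mathbf ThQ'\subseteq\mathbf S$, which gives $h^{-1}\mathbf Th\subseteq\mathbf S$.

This last condition on $h$ is Zariski closed, and $e'he\ne0$ is a non-empty Zariski open condition. The Zariski closure of $H$ is connected, being generated by connected groups. Thus $h^{-1}\mathbf Th\subseteq\mathbf S^0$ for every $h\in H$.

\emph{5. Conclusion.} Let $N$ be the normal subgroup of $H$ generated by $Q$. By Clifford's theorem, $W$ is a semisimple $N$-module. The equivariant projector $P_N$ onto the fixed space $W^N$ is a linear combination of elements of $N$ with coefficients of sum $1$, by the density theorem applied to $W\oplus\Q$. By \eqref{eq:trace}, $\tr(P_NP_1)=k$. But $W^N\subseteq W_1$, so this trace is $\dim W^N$. Therefore $W_1=W^N$. This subspace is $H$-invariant, and $Q$ is the identity on it.

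The image $V_1$ of $(W_1)_f$ in $V$ is non-zero, because a base cannot have determinant $\pm1$. The idempotent $e'$ is the identity on $V_1$. For $A,B\in\Phi$, the elements $x=e'Ae'$ and $y=e'Be'$ of $\cS_{e'}$ act on $V_1$ as $A$ and $B$. Apply \eqref{eq:group} to $e'$. As the negative powers of $x$ and $y$ are unbounded, $\delta(x),\delta(y)<1$. So $\delta(x)^r=\delta(y)^s$ for some $r,s\ge1$.

Then $A^{-rj}B^{sj}$ and its inverse are bounded on $V_1$, uniformly in $j$. They are also bounded on $I$. By semisimplicity they have bounded denominators on $W_1$. Lemma~\ref{lem:filtration} gives a common filtration on $W_1$, a contradiction.
\end{proof}

\section{Nowhere dense automatic sets}\label{sec:thin}

\subsection{Statement}
We return to the group $G$. A set is \emph{weakly automatic} if, for each $\varphi\in\Phi$, some left translate of it by an element of $G_f$ is $\varphi$-automatic. The left translations will be needed in Section~\ref{sec:subshifts}. A \emph{piece} of a compact set $Z\subseteq G_f$ is a non-empty intersection of $Z$ with a compact open set. By Lemma~\ref{lem:operations}, weak automaticity passes to pieces, to boundaries and to images in quotients by stable normal subgroups.

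A \emph{simple quotient} is a surjective homomorphism $\pi:G\to W$ with stable kernel, where $W$ is a non-zero vector space whose only stable subspaces are $0$ and $W$. For such a quotient we write
\[
 \Lambda=\pi(\Gamma),\qquad\hL=\pi(\hG),\qquad I_\varphi=\bigcap_n\varphi^n\hL.
\]
A set $Z$ is \emph{degenerate} if there are a simple quotient and a point $\xi_0\in W_f$ such that $\pi(Z)\subseteq\xi_0+I_\varphi$ for every $\varphi\in\Phi$.

\begin{theorem}[Degenerate pieces]\label{thm:degenerate}
Assume \Indab. Every non-empty, compact, nowhere dense, weakly automatic subset of $G_f$ has a degenerate piece.
\end{theorem}

The proof is by induction on $\dim G$, the case $G=1$ being empty. For the rest of the section, $Z$ is a counterexample and the theorem holds in smaller dimensions. Every piece and every left translate of $Z$ is again a counterexample, so all the statements below apply to them as well.

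\subsection{Links and periods}

\begin{lemma}[Saturation]\label{lem:saturation}
Let $N\ne1$ be a normal rational subgroup. \textup{(i)} If $N$ is stable, $ZN_f$ has non-empty interior. \textup{(ii)} Whether or not $N$ is stable, $ZN_f\not\subseteq ZG$.
\end{lemma}
\begin{proof}
(i) Condition \Indab{} passes to $G/N$. A degenerate piece of the image of $Z$ would lift to one of $Z$. By induction, the image has non-empty interior.

(ii) The inclusion would mean that $ZG$ is invariant under $N_f$. Normal rational subgroups with this property are closed under products, so there is a largest one. Every symmetry of $Z$ preserves $ZG$, and hence this largest subgroup is stable. By (i), $ZG$ has non-empty interior. It is a countable union of nowhere dense compact sets, contrary to Baire's theorem.
\end{proof}

An element $\gamma\in G$ is a \emph{link} of $Z$ if there is a piece $Z'$ of $Z$ such that $Z'\gamma$ is also a piece of $Z$. A link of a piece is a link of $Z$. Left translation does not change the links.

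\begin{lemma}[Links]\label{lem:links}
\textup{(i)} The links of $Z$ span $G^{\ab}$. \textup{(ii)} Let $\lambda:G\to\Q$ be a non-zero homomorphism. For every $k$ there is an $x\in Z$ such that $\lambda$ takes at least $k$ values on $\{\gamma\in G:x\gamma\in Z\}$.
\end{lemma}
\begin{proof}
(i) Suppose otherwise, and replace $Z$ by a piece for which the span $S$ has least dimension. All its pieces then have the same span. A carry map with linear part $h$ sends a small piece onto a piece, and transforms its links by $\gamma\mapsto b^{-1}h(\gamma)b$. Thus $hS=S$, and $S$ is stable. Choose a simple quotient $\pi$ vanishing on $S$.

Fix $\varphi\in\Phi$ and translate $Z$ so that it is $\varphi$-automatic. Each coset of $\varphi^n(\hG)$ has the form $\varphi^n(\hG\gamma)$, with $\gamma\in G$ in a fixed compact subset of $G_\R$. If two cosets have the same non-empty kernel, then $\varphi^n(\gamma^{-1}\gamma')$ is a link, and the cosets have the same image under $\pi$. So $\pi(Z)$ meets a bounded number of cosets of $\varphi^n\hL$, and hence finitely many cosets of $I_\varphi$. This holds for each $\varphi$ and is unaffected by left translation. A sufficiently small piece is therefore degenerate, a contradiction.

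(ii) We construct pieces $Z_k$ and finite sets $F_k\subseteq G$ with $Z_kF_k\subseteq Z$ and $|\lambda(F_k)|\ge k$. Start with $Z_1=Z$ and $F_1=\{1\}$. By (i), $Z_k$ has pieces $Z_{k+1}$ and $Z_{k+1}\gamma$ with $\lambda(\gamma)\ne0$. Put $F_{k+1}=F_k\cup\gamma F_k$.
\end{proof}

\begin{lemma}[No periods]\label{lem:noperiods}
If $\gamma\in G$ and $Z\gamma=Z$, then $\gamma=1$.
\end{lemma}
\begin{proof}
Let $N(Z)$ be the least rational subgroup containing all such $\gamma$. A suitable positive power of $\gamma$ preserves any given compact open set, so $N(Z')\supseteq N(Z)$ for every piece $Z'$. Passing to a piece, we may assume that all pieces have the same group $N$.

Since $N(Z't)=t^{-1}N(Z')t$, every link $t$ normalises $N$. The normaliser is a rational subgroup, so $N$ is normal by Lemma~\ref{lem:links} and (F2). By (F2) again, $Z$ is right-invariant under an open subgroup of $N_f$. Hence $ZN_f=ZN\subseteq ZG$, and Lemma~\ref{lem:saturation} gives $N=1$.
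\end{proof}

For each $\varphi\in\Phi$, choose a positive power which is the linear part of a symmetry of $Z$. Let $H$ be the group generated by these powers. Every element of $H$ is the linear part of a symmetry. We apply Theorem~\ref{thm:alternative} on $G^{\ab}$ and exclude its two cases in turn.

\subsection{A contracting eigenvalue}\label{ssec:contracting}

\begin{proposition}\label{prop:contracting}
No integral $h\in H$ has an eigenvalue of absolute value less than $1$ on $G^{\ab}$.
\end{proposition}
\begin{proof}
Otherwise there is a non-zero homomorphism $\ell:G\to\C$ with $\ell\circ h^{-1}=\mu\ell$ and $|\mu|>1$.

\emph{The function $\ell$ is unbounded on links.} Take a symmetry $\tau$ whose linear part $g$ is a base, a carry map $T'$ of $\tau$, and a small $g_\tau$-invariant subgroup $U$. For $\xi\in Z$, each iterate $T'^n$ has the form $x\mapsto\tau^n(x)b_n$ on $U\xi$, and sends $Z\cap U\xi$ onto a piece. So for each link $\gamma$ of $Z\cap U\xi$, a conjugate of $g^n(\gamma)$ is a link of $Z$. These $\gamma$ span $G^{\ab}$ and $g$ is expansive, so the values $\ell(g^n(\gamma))$ are unbounded.

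\emph{A period.} Let $\sigma$ be a symmetry with linear part $h$ and $T$ a carry map of $\sigma^{-1}$. Given a link $\gamma_0$, there are $\xi_0\in Z$ and an $h_\sigma$-invariant $U\subseteq U_0$ with $Z\xi_0^{-1}\cap U=Z(\xi_0\gamma_0)^{-1}\cap U$. Define $\xi_j=T^j(\xi_0)$ and $\xi_j\gamma_j=T^j(\xi_0\gamma_0)$. Since $h_\sigma^{-1}(U)\supseteq U$, formula \eqref{eq:carry} gives the same equality for $\xi_j$ and $\gamma_j$. Equivalently,
\[
 (Z\cap U\xi_j)\gamma_j=Z\cap U\xi_j\gamma_j.
\]
We have $\gamma_{j+1}=b^{-1}h^{-1}(\gamma_j)b'$, where $b,b'$ are carries of $T$. Thus $|\ell(\gamma_{j+1})|\ge|\mu||\ell(\gamma_j)|-c$, with $c$ depending only on $T$ and $\ell$. Choose $\gamma_0$ with $|\ell(\gamma_0)|>c/(|\mu|-1)$. Then the $\gamma_j$ are distinct.

Only finitely many cosets of $U$ meet $Z$, so the pair $(U\xi_j,U\xi_j\gamma_j)$ is the same for two indices $i\ne j$. Then $\gamma_i\gamma_j^{-1}\ne1$ preserves the piece $Z\cap U\xi_i$, contrary to Lemma~\ref{lem:noperiods}.
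\end{proof}

\subsection{Different isometric directions}\label{ssec:isometric}
We first show that $Z$ is invariant along the isometric directions of one base. A second base will stretch some of these directions into whole orbits.

\begin{lemma}[Isometric directions]\label{lem:isometric}
If $h\in H$ is a base, some piece of $Z$ is left-invariant under an open subgroup of a conjugate of $e_h(G_f)$.
\end{lemma}
\begin{proof}
Translate $Z$ so that $h$ itself is a symmetry. Let $T$ be a carry map of $h^{-1}$, take an $h$-invariant $U\subseteq U_0$, and put $e=e_h$ and $I=e(U)$. The profinite group $I$ is finitely generated, so it has a basis of open characteristic subgroups $J_1\supseteq J_2\supseteq\cdots$. Define the \emph{size} of a closed set $Y\subseteq I$ to be $\sum_k2^{-k}m(YJ_k)$, where $m$ is the Haar probability measure. Size is invariant under translations and automorphisms, and is strictly increasing under inclusion.

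For $x\in Z$, the size of $e(Zx^{-1}\cap U)$ depends only on $Ux$. Let $Z_1=Z\cap U\xi$ be a piece on which it is least. For $x\in Z_1$, formula \eqref{eq:carry} gives
\[
 e(Zx^{-1}\cap h^n(U))=h^n\bigl(e(Z\,T^n(x)^{-1}\cap U)\bigr).
\]
The left-hand side is contained in $e(Zx^{-1}\cap U)$, so equals it by minimality. Let $n\to\infty$ and put $Y=e(Z_1)$. By compactness,
\begin{equation}\label{eq:slices}
 Zx^{-1}\cap I=e(Zx^{-1}\cap U)=Ye(x)^{-1}\qquad(x\in Z_1).
\end{equation}

Let $R=\{\gamma\in G:Ye(\gamma)=Y\}$. By Lemma~\ref{lem:germs}, the left-hand side of \eqref{eq:slices} takes at most $\kappa$ values on each set $xG\cap Z_1$. Hence $\{\gamma\in G:x\gamma\in Z_1\}$ lies in at most $\kappa$ cosets of $R$. By Lemma~\ref{lem:links}\,(ii), no non-zero homomorphism $G\to\Q$ vanishes on $R$. Thus $\overline R$ is open, by (F2).

It follows that $Y$ is compact and open in $e(G_f)$. It is therefore left-invariant under an open subgroup $J$ of $I$. For $x\in Z_1$ we have $e(x)\in Y$, so \eqref{eq:slices} gives $Jx\subseteq Z_1$.
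\end{proof}

\begin{lemma}[Dense orbits]\label{lem:green}
Let $X\in\fg_p$, and let $L$ be the least rational subgroup such that $L_p$ contains $J=\exp(\Q_pX)$. Then $JL$ is dense in $L_\bA$.
\end{lemma}
\begin{proof}
We may assume that $L=G$. A character of $G_\bA$ trivial on $G$ has the form $\psi\circ\lambda$, where $\lambda:G\to\Q$ is a homomorphism and $\psi$ is the standard character of $\bA/\Q$. If it is also trivial on $J$, then $\lambda(X)=0$, so $\lambda=0$. This settles the abelian case.

We show by induction on the nilpotency class $c\ge2$ that $J$ acts minimally on $M=G_\bA/G$. Let $G^{(c-1)}$ and $G^{(c)}$ be the last two non-trivial terms of the lower central series. The compact abelian group $K=G^{(c)}_\bA/G^{(c)}$ acts on $M$ and commutes with $J$, and $M/K$ is minimal. If a minimal set $Y$ is proper, its distinct translates under $K$ partition $M$, and its stabiliser is a proper closed subgroup of $K$. Choose a non-trivial character $\chi$ of $K$ trivial on this stabiliser. Then $F(ky)=\chi(k)$, for $y\in Y$, defines a continuous $J$-invariant function on $M$.

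For $a\in G^{(c-1)}_\bA$, the function $F_a(x)=F(ax)/F(x)$ satisfies
\[
 F_a(jx)=\chi([a,j])F_a(x)\qquad(j\in J).
\]
When $a$ is close to $1$, $F_a$ is uniformly close to $1$, so the character $j\mapsto\chi([a,j])$ is trivial. Every $a$ has a positive power in the subgroup generated by such elements. Since the commutator is bimultiplicative and $J$ is divisible, $\chi([a,J])=1$ for every $a$.

For rational $a$, the character $x\mapsto\chi([a,x])$ of $G_\bA$ is thus trivial on $G$ and on $J$, and so is trivial. These commutators generate $G^{(c)}_\bA$, contradicting the choice of $\chi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:degenerate}}
By Theorem~\ref{thm:alternative} and Proposition~\ref{prop:contracting}, there are bases $g,h\in H$ and a prime $p$ with $e_h(G^{\ab}_p)\not\subseteq e_g(G^{\ab}_p)$. Replace $Z$ by the piece given by Lemma~\ref{lem:isometric}. By Lemma~\ref{lem:operations}, after a left translation and passage to a power of $g$, we may assume that $g$ is a symmetry of $Z$.

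\emph{1. A contracted direction of invariance.} Let $\Pi=\{u\in G_f:uZ=Z\}$, and let $\mathfrak j$ be the Lie algebra of the compact group $\Pi\cap G_p$. It contains a conjugate of $e_h(\fg_p)$, so it is not contained in $e_g(\fg_p)$. On each coset of a small open subgroup which it meets, each of $Z$ and $g(Z)$ agrees with a right translate of the other. Their left stabilisers $\Pi$ and $g(\Pi)$ therefore agree near $1$, and $g\mathfrak j=\mathfrak j$. Applying $1-e_g$, we find $X\in\mathfrak j\setminus\{0\}$ with $g^nX\to0$. Put $J=\exp(\Q_pX)$.

\emph{2. Whole orbits.} Let $j\in J$ and $\xi\in Z$, and choose $n$ with $g^n(j)\in\Pi$. Applying a carry map of $g$ to $\xi$ a total of $n$ times gives a point $g^n(\xi\beta)\in Z$, with $\beta\in G$. Hence $g^n(j\xi\beta)\in Z$. Applying a carry map of $g^{-1}$ another $n$ times gives $j\xi\beta\beta'\in Z$, with $\beta'\in G$. By (F3), $\beta\beta'$ lies in a compact set $C\subseteq G_\R$ independent of $j$, $\xi$ and $n$. Thus $JZ\times\{1\}$ is contained in the closed set
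\[
 \widetilde Z=(Z\times C)G\subseteq G_\bA.
\]

\emph{3. Generic points.} Let $N$ be the least normal rational subgroup with $J\subseteq N_p$. For a rational subgroup $L\subsetneq N$, consider the set of $y\in G_f$ with $y^{-1}Jy\subseteq L_p$. It is defined by polynomial equations in $y_p$. It is not all of $G_f$, since otherwise the intersection of the rational conjugates of $L$ would contradict the minimality of $N$. So it is closed and nowhere dense.

This set is invariant under the centre of $G_f$, and hence contains no piece of $Z$, by Lemma~\ref{lem:saturation}\,(i). There are countably many $L$. By Baire's theorem, the points $\xi\in Z$ avoiding all these sets are dense in $Z$.

\emph{4. The contradiction.} For such a point $\xi$, Lemma~\ref{lem:green} shows that the closure of $J\xi G=\xi(\xi^{-1}J\xi)G$ in $G_\bA$ contains $\xi N_\bA$. Since $\widetilde Z$ is closed, $ZN_f\times\{1\}\subseteq\widetilde Z$. Projecting to $G_f$ gives $ZN_f\subseteq ZG$, contrary to Lemma~\ref{lem:saturation}\,(ii). \qed

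\section{Closures of automatic sets}\label{sec:closures}

We assume \Indab{} throughout this section. Given a simple quotient $\pi:G\to W$ and $\xi_0\in W_f$, define
\[
 \nu_\varphi(w)=\inf\{n\in\N:w\notin\xi_0+\varphi^n\hL\}\in\N\cup\{\infty\}\qquad(w\in W_f).
\]
For $x\in G_f$, put $\nu_\varphi(x)=\nu_\varphi(\pi(x))$. If a set is degenerate with respect to $\pi$ and $\xi_0$, it is disjoint from $\varphi^n(\hG)x$ whenever $n\ge\nu_\varphi(x)$. By Lemma~\ref{lem:filtration}, we can fix $A,B\in\Phi$ which are not commensurate on $W$.

\subsection{Escaping from a fibre}
Fix an integer $M\ge1$. A \emph{move} on a pair $(w_1,w_2)\in W_f^2$ adds to both entries the same element of $M\varphi^n\hL$, where $\varphi\in\{A,B\}$ and $n\ge\nu_\varphi(w_1),\nu_\varphi(w_2)$.

\begin{lemma}[Escape]\label{lem:escape}
There is an $n_0$ such that finitely many moves take any pair with $\nu_A(w_1),\nu_A(w_2)<\infty$ to a pair with $\nu_A(w_1),\nu_A(w_2)\le n_0$.
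\end{lemma}
\begin{proof}
Suppose that both values of $\nu_A$ are at most $n$. Let $m\ge1$ be least such that $MA^n\hL$ meets at least three cosets of $B^m\hL$. One move then puts both entries outside $\xi_0+B^m\hL$, since each entry excludes at most one coset. Similarly, let $n'\ge1$ be least such that $MB^m\hL$ meets at least three cosets of $A^{n'}\hL$. A second move makes both values of $\nu_A$ at most $n'$. By minimality,
\[
 2MA^n\Lambda\subseteq B^{m-1}\Lambda,\qquad 2MB^m\Lambda\subseteq A^{n'-1}\Lambda.
\]
If $n'\ge n$ for infinitely many $n$, then $A$ and $B$ are commensurate. So $n'<n$ for all large $n$, and we can iterate.
\end{proof}

\begin{proposition}[Regular closed sets]\label{prop:regular}
If a compact weakly automatic set $Z$ is the closure of its interior, then it is open.
\end{proposition}
\begin{proof}
Suppose that the boundary $\partial Z$ is non-empty. By Theorem~\ref{thm:degenerate}, after intersecting $Z$ with a compact open set we may assume that $\partial Z$ is non-empty and degenerate.

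Let $\varphi\in\{A,B\}$, and choose $\eta$ such that $\eta^{-1}Z$ is $\varphi$-automatic. Consider its kernels on the cosets of $\varphi^n(\hG)$ which miss its boundary. They are compact and open, and by (F1) we may take them from a finite family. So they are all left-invariant under one open subgroup $U\subseteq\hG$. Thus $\mathbf 1_Z$ is constant on $\eta\varphi^n(U)\eta^{-1}x$ whenever $n\ge\nu_\varphi(x)$. Choose $M$ with $M\hL\subseteq\pi(U)$ for both bases. Every move then lifts to a left multiplication of two points by the same element, which preserves the value of $\mathbf 1_Z$ at each of them.

The set $\{x\in Z:\nu_A(x)\le n_0\}$ is compact and open, so it is right-invariant under an open subgroup $U_1$. Let $v\in U_1$, and suppose that $\nu_A(x)$ and $\nu_A(xv)$ are finite. Lemma~\ref{lem:escape} carries $(x,xv)$ to a pair $(x',x'v)$ at which $\nu_A\le n_0$. Therefore
\[
 \mathbf 1_Z(x)=\mathbf 1_Z(x')=\mathbf 1_Z(x'v)=\mathbf 1_Z(xv).
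\]
Such points $x$ form a dense open set, because $I_A$ has infinite index in $\hL$. Since $Z$ and $Zv^{-1}$ are the closures of their interiors, they are equal. Hence $Z$ is open, a contradiction.
\end{proof}

\subsection{Sparse sets}

\begin{lemma}[Sparse sets]\label{lem:sparse}
Let $E\subseteq\Lambda$ be $\Phi$-automatic. If $\{x\in E:\nu_A(x)\le n\}$ is finite for every $n$, then $E$ is finite.
\end{lemma}
\begin{proof}
Suppose that $E$ is infinite. Passing to powers, assume that each $\varphi\in\Phi$ is a symmetry of $E$, with carry map $T_\varphi$.

\emph{1. Finitely many orbits.} The accumulation points of $E$ lie in $\xi_0+I_A$, and we may take $\xi_0$ to be one of them. Then $T_A(\xi_0)=A\xi_0+b$ is another. With $c=(1-A)^{-1}b\in W$, it follows that $\xi_0-c\in q^{-1}I_A$ for some integer $q\ge1$.

Let $x\in E$ with $1\le n=\nu_A(x)<\infty$. The kernel on $x+A^n\hL$ is a finite set and belongs to a fixed finite family. Hence $A^{-n}(x-c)$ is bounded in $W_\R$. It also lies in the compact set $A^{-1}\hL+q^{-1}I_A$, so it takes finitely many values. At most one point of $E$ has $\nu_A=\infty$, since $I_A\cap W=0$. Thus $E-c$ is contained in finitely many forward orbits of $A$. In particular, the number of points of $E$ in a shell $R\le\norm{x-c}\le2R$ of $W_\R$ is bounded independently of $R$.

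\emph{2. Coincidences.} For $x\in E$ of large norm, the $(k+1)^2$ points $T_A^iT_B^j(x)$, $0\le i,j\le k$, lie in $O(k)$ such shells. If $k$ is fixed large enough, two of them coincide. So for all but finitely many $x\in E$, there are $(i,j)\ne(i',j')$ such that $(A^iB^j-A^{i'}B^{j'})x$ lies in a fixed finite set. These operators are non-zero, as $A$ and $B$ are not commensurate. Hence finitely many proper affine subspaces of $W$ cover $E$.

\emph{3. A stable subspace.} Choose such a covering whose largest dimension $d$ is least, so that $1\le d<\dim W$. Subject to this, let the set $\cD$ of directions of its $d$-dimensional members be as small as possible. The carry map $T_\varphi$ yields another covering, with $\varphi^{-1}\cD$ in place of $\cD$. Intersecting the two coverings shows that $\varphi^{-1}\cD=\cD$. The members of $\cD$ are therefore stable, although $W$ is a simple quotient.
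\end{proof}

\subsection{The closure theorem}
A compact set is \emph{flat at $\xi$} if, near $\xi$, it agrees with a finite union of cosets $L_f\gamma$, with $L$ stable and $\gamma\in G$. It is \emph{flat} if this holds at every point. A nowhere dense flat set is covered by finitely many such cosets with $L\ne G$. We shall also use the fact that, if finitely many such cosets cover a non-empty open subset of $L_f\gamma$, then one of them contains $L_f\gamma$.

\begin{theorem}[Closures]\label{thm:closure}
Under \Ind, the closure of every $\Phi$-automatic set $E\subseteq\Gamma$ is flat.
\end{theorem}
\begin{proof}
We use induction on $\dim G$. Condition \Ind{} passes to stable subgroups. By Lemma~\ref{lem:operations}, the theorem therefore holds when $E$ is covered by finitely many right cosets of proper stable subgroups.

The closure of the interior of $\overline E$ is open, by Proposition~\ref{prop:regular}. Removing it, we may assume that $Z=\overline E$ is nowhere dense. Let $S$ be the closed set of points at which $Z$ is not flat. Flatness is a local property preserved by $\Phi$ and by rational right translations, so $S$ is $\Phi$-automatic by the symmetry criterion. Suppose that $S\ne\varnothing$. By Theorem~\ref{thm:degenerate}, after intersecting $E$ with a compact open set we may assume that $S$ is non-empty and degenerate.

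\emph{1. Uniform flatness.} For $\varphi\in\{A,B\}$, the kernels of $Z$ on cosets of $\varphi^n(\hG)$ which miss $S$ are flat and form a finite family. Hence there are an open subgroup $U\subseteq\hG$ and a finite list $\cL$ of stable subgroups with the following property. Whenever $n\ge\nu_\varphi(x)$, the set $Z$ agrees on $\varphi^n(U)x$ with a finite union of cosets $L_f\gamma$, with $L\in\cL$. Each $\pi(L)$ is $0$ or $W$. Choose $M$ such that $M\hL\subseteq\pi(L_f\cap U)$ whenever $L\in\cL$ and $\pi(L)=W$.

\emph{2. Cosets transverse to the fibre.} Let $n_0$ be given by Lemma~\ref{lem:escape}. The set $\{y\in Z:\nu_A(y)\le n_0\}$ is flat and nowhere dense. It is therefore contained in a finite union $Y$ of cosets $L'_f\gamma'$, with $L'$ proper and stable.

Suppose that $x\in E$ has $\nu_A(x)<\infty$, and that $Z$ contains a neighbourhood of $x$ in $L_fx$, where $L\in\cL$ and $\pi(L)=W$. We claim that $x\in Y$. By Step~1, if $Z$ contains a neighbourhood of a point $y$ in $L_fx$ and $n\ge\nu_\varphi(y)$, then it contains all of $\varphi^n(L_f\cap U)y$. Thus moves can be lifted within $L_fx$ while retaining this property. Lemma~\ref{lem:escape} gives such a point $y$ with $\nu_A(y)\le n_0$. Then $Y$ contains a non-empty open subset of $L_fx$, and hence contains $x$.

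\emph{3. Cosets parallel to the fibre.} The set $E'=E\setminus Y$ is $\Phi$-automatic, by Proposition~\ref{prop:converse}. Fix $n$, and apply Step~1 to the finitely many cosets $A^n(U)x$ with $x\in E'$ and $\nu_A(x)\le n$. By Step~2, all these points $x$ lie in finitely many cosets $L_f\gamma$ with $\pi(L)=0$. So $\pi(E')$ satisfies the hypothesis of Lemma~\ref{lem:sparse}, and is finite.

Thus $E$ is covered by $Y$ and finitely many cosets of $\ker\pi$. By induction $Z$ is flat, contrary to $S\ne\varnothing$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Differences}
For a function $f$ on $\Gamma$ and $v\in\Gamma$, put
\[
 \partial_vf=\{x\in\Gamma:f(x)\ne f(xv)\}.
\]
This set is automatic in every base in which $f$ is. Let $O_v$ be the closure of the interior of $\overline{\partial_vf}$.

\begin{lemma}[Generic periods]\label{lem:generic}
Suppose that $f$ is automatic in one base and that every $O_v$ is open. Then $\overline{\partial_vf}$ is nowhere dense for all $v$ in a normal subgroup of finite index in $\Gamma$.
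\end{lemma}
\begin{proof}
For $x,y\in\Gamma$, write $x\sim y$ if $\{u\in\Gamma:f(ux)\ne f(uy)\}$ is nowhere dense in some neighbourhood of $1$ in $\hG$. This is an equivalence relation, and it has finitely many classes by Lemma~\ref{lem:germs}. We have $x\sim xv$ exactly when $x\notin O_v$. So for fixed $t,t'\in\Gamma$, the condition $xt\sim xt'$ is periodic in $x$.

Let $F$ be a set of representatives and $c:\Gamma\to F$ the corresponding map. It is enough to show that $c$ is periodic, since $O_v$ is then empty for every period $v$.

For $x$ in a subgroup $\Gamma_1$ of finite index, $\rho(x):t\mapsto c(xt)$ is a permutation of $F$. For $s\in\Gamma_1$, the permutation $\rho(x)^{-1}\rho(xs)$ sends $t$ to the unique $t'\in F$ with $xst\sim xt'$. It is therefore periodic in $x$. Let $\Gamma_2$ be a normal subgroup of finite index in $\Gamma_1$ consisting of periods of these functions, for all $s$ in a finite generating set of $\Gamma_1$.

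For $y\in\Gamma_2$, the permutation $\rho(yx)\rho(x)^{-1}$ is unchanged when $x$ is multiplied on the right by a generator. Hence $\rho(yx)=\rho(y)\rho(x)$ for all $x\in\Gamma_1$. In particular $\rho$ is a homomorphism on $\Gamma_2$, and its kernel consists of periods of $\rho$.

Finally, fix $t\in\Gamma$. For $x\in\Gamma_1$, the unique $\tau(x)\in F$ with $xt\sim x\tau(x)$ is periodic in $x$, and so is $c(xt)=\rho(x)(\tau(x))$. Letting $t$ run through representatives of the cosets of $\Gamma_1$ proves that $c$ is periodic.
\end{proof}

\subsection{The theorem}

\begin{theorem}[Main theorem]\label{thm:main}
Let $\Gamma$ be a finitely generated torsion-free nilpotent group, and let $\Phi$ be a finite family of expansive endomorphisms satisfying \Ind. A set $E\subseteq\Gamma$ is $\Phi$-automatic if and only if it is polyhedral.
\end{theorem}
\begin{proof}
One implication is Proposition~\ref{prop:converse}. We prove the other by induction on $\dim G$, the case $G=1$ being trivial. Call $L\gamma$ a \emph{proper coset} if $L\ne G$ is stable and $\gamma\in\Gamma$. By induction and (F2), the intersection of $E$ with a proper coset is polyhedral. We may therefore disregard finitely many proper cosets.

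\emph{1. Central differences.} By Proposition~\ref{prop:regular} and Lemma~\ref{lem:generic}, there is a normal subgroup $\Gamma_0$ of finite index such that $\partial_v\mathbf 1_E$ is nowhere dense for $v\in\Gamma_0$. Let $W$ be a minimal non-trivial stable subgroup of the centre of $G$. Let $v_1,\dots,v_k$ be a basis of $\Lambda=\Gamma_0\cap W$. By Theorem~\ref{thm:closure}, the set $\Delta=\bigcup_j\partial_{v_j}\mathbf 1_E$ is covered by proper cosets $L_1\gamma_1,\dots,L_s\gamma_s$.

Disregard the cosets $L_iW\gamma_i$ with $L_iW\ne G$; these are unions of cosets of $W$. For the remaining indices, $L_iW=G$ and $L_i\ne G$, so $L_i\cap W=1$ by minimality. Thus $\Delta$ meets each remaining coset $x\Lambda$ in at most $s$ points. Identify $x\Lambda$ with the grid $\Z^k$. The function $\mathbf 1_E$ is constant on each connected component of $x\Lambda\setminus\Delta$.

\emph{2. Cells.} We partition what remains of $\Gamma$, apart from finitely many further proper cosets, into finitely many polyhedral sets $Q$ such that $\mathbf 1_E$ is constant on each $Q\cap x\Lambda$.

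If $k=1$, each remaining $L_i$ is the kernel of a homomorphism $\chi_i:G\to\Q$. Take the sets on which every $\chi_i(x)-\chi_i(\gamma_i)$ has a prescribed non-zero sign. Each of them meets $x\Lambda$ in an interval disjoint from $\Delta$.

If $k\ge2$, the points of $x\Lambda$ at distance greater than $s$ from $\Delta\cap x\Lambda$ lie in one component. Indeed, from such a point we can take up to $s$ steps in the direction $v_1$. One of the $s+1$ lines of direction $v_2$ through the points so obtained misses $\Delta$. It leads to the complement of a large cube, which is connected. The other points lie in finitely many proper cosets $L_i\gamma_iw$, with $w\in\Lambda$. After disregarding these, a single set $Q$ suffices.

\emph{3. Passing to the quotient.} Subdivide each $Q$ by the cosets of $\Gamma_0$. For $x\in Q$ we then have $Q\cap xW\subseteq x\Lambda$. If $\pi:G\to G/W$ is the projection, it follows that
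\[
 E\cap Q=Q\cap\pi^{-1}\bigl(\pi(E\cap Q)\bigr).
\]
The set $\pi(E\cap Q)$ is $\Phi$-automatic in $\pi(\Gamma)$, by Proposition~\ref{prop:converse} and Lemma~\ref{lem:operations}. It is polyhedral by induction, and so is its inverse image in $\Gamma$. Hence every $E\cap Q$ is polyhedral, and so is $E$.
\end{proof}

\subsection{The hypothesis cannot be dropped}
We extend the parity construction of \cite[\S8.3]{CS1}.

\begin{proposition}[Necessity]\label{prop:necessity}
If \Ind{} fails, there is a $\Phi$-automatic subset of $\Gamma$ which is not polyhedral, even if arbitrary rational subgroups $L$ and homomorphisms $\chi$ are allowed in half-cosets.
\end{proposition}
\begin{proof}
Some composition factor of $\fg$ carries a common filtration $(\Lambda_n)$. By the Jordan--H\"older theorem, we can realise it as a factor $W=L/L'$ of a stable refinement of the lower central series. Put
\[
 E'=\bigcup_{n\in\N}(\Lambda_{2n}\setminus\Lambda_{2n+1}).
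\]
Use the base $\varphi^{r_\varphi}$ on $\Lambda_0$, with $0$ among the digits. The only sets produced from $E'$ are $\varnothing$, $\Lambda_0$, $E'$ and $\Lambda_0\setminus(E'\cup\{0\})$. So $E'$ is $\Phi$-automatic. Its inverse image $E$ in $\Gamma\cap L$ is also $\Phi$-automatic, since the sets produced from $E$ are inverse images of kernels of $E'$. By Lemma~\ref{lem:operations}, $E$ is $\Phi$-automatic in $\Gamma$.

A half-coset contains $xv^k$ for a set of integers $k$ which is empty, a point, a half-line or $\Z$. If $E$ were polyhedral, there would thus be a $q\ge1$ such that $\mathbf 1_E(xv^{qk})$ is eventually constant in $k$, for all $x,v\in\Gamma$.

Let $\Lambda'$ be the intersection of $\Lambda_0$ with the image of $\Gamma\cap L$. The index of $\Lambda_n\cap q\Lambda'$ in $\Lambda_n$ is non-increasing, and so eventually constant. Hence $q\Lambda'$ meets $\Lambda_n\setminus\Lambda_{n+1}$ for all large $n$. Choose non-zero $w,w'\in q\Lambda'$ with $w\in E'$ and $w'\notin E'$. Lift $w$ and $(w'-w)/q$ to $x,v\in\Gamma\cap L$. The image of $xv^{qk}$ is $w+k(w'-w)$. For a suitable modulus, it lies in $E'$ when $k\equiv0$ and outside $E'$ when $k\equiv1$. This is a contradiction.
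\end{proof}

\section{Subshifts and further questions}\label{sec:subshifts}

\subsection{The dynamical theorem}
Let $\Omega$ be a finite alphabet. A \emph{subshift} is a closed subset of $\Omega^\Gamma$ invariant under the shifts $(S_\gamma f)(x)=f(\gamma x)$. A fixed point of a constant-shape substitution with expansion $\varphi$ satisfies $f(\varphi(x)d)=\theta_d(f(x))$ for certain maps $\theta_d:\Omega\to\Omega$. It is therefore $\varphi$-automatic.

\begin{theorem}[Minimal subshifts]\label{thm:dynamical}
Assume \Indab. If a minimal subshift $X\subseteq\Omega^\Gamma$ contains a $\varphi$-automatic point $f_\varphi$ for each $\varphi\in\Phi$, then $X$ is finite.
\end{theorem}
\begin{proof}
Let $\Gamma$ act on $X\times\hG$ by $(f,\xi)\mapsto(S_\gamma f,\xi\gamma)$, and let $Y$ be a minimal subsystem. It projects onto both factors, so $(f_\varphi,\eta_\varphi)\in Y$ for some $\eta_\varphi\in\hG$. For $v\in\Gamma$, let $Z_v$ be the projection to $\hG$ of the closed and open set $\{(f,\xi)\in Y:f(1)\ne f(v)\}$. The orbit of $(f_\varphi,\eta_\varphi)$ is dense in $Y$, so
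\[
 Z_v=\eta_\varphi\,\overline{\partial_vf_\varphi}\qquad(\varphi\in\Phi).
\]
Thus $Z_v$ is weakly automatic.

Finitely many translates of any non-empty closed and open subset of $Y$ cover $Y$. The projection of such a subset to $\hG$ therefore has non-empty interior. It follows that $Z_v$ is the closure of its interior, and so is open by Proposition~\ref{prop:regular}.

Fix $\varphi$. By Lemma~\ref{lem:generic}, the open set $\overline{\partial_vf_\varphi}$ is nowhere dense, hence empty, for all $v$ in a normal subgroup of finite index. So $f_\varphi$ is periodic, and $X$ is its finite orbit.
\end{proof}

\begin{corollary}[Common factors]\label{cor:factors}
For each $\varphi\in\Phi$, let $X_\varphi$ be a minimal subshift containing a $\varphi$-automatic point. If the $X_\varphi$ have a common infinite subshift factor, then some non-zero stable subquotient of $G^{\ab}$ carries a common filtration.
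\end{corollary}
\begin{proof}
By the Curtis--Hedlund--Lyndon theorem, a factor map sends $f$ to a pointwise function of finitely many right translates of $f$. It therefore preserves automaticity, and Theorem~\ref{thm:dynamical} applies to the common factor.
\end{proof}

Consider in particular expansive integers $\alpha,\beta$ of a number field $K$, with $\Q(\alpha^r,\beta^s)=K$ for all $r,s\ge1$. The only non-zero stable subquotient is then $K$. A morphism between aperiodic primitive substitution subshifts with these expansions thus forces $\alpha^r\mathcal O_K=\beta^s\mathcal O_K$ for some $r,s\ge1$. This is a positive answer to \cite[Question~10.6]{CS1}.

\subsection{Two questions}
Suppose that a non-zero stable quotient of $G^{\ab}$ carries a common filtration, and form the set $E$ of Proposition~\ref{prop:necessity} with $L=G$. Each finite pattern of $\mathbf 1_E$ recurs at every $x$ whose image lies in $\Lambda_{2n+1}\setminus\Lambda_{2n+2}$, for $n$ large. Its orbit closure is therefore an infinite minimal subshift. So \Indab{} is necessary in Theorem~\ref{thm:dynamical} whenever $G^{\ab}$ is a direct sum of irreducible stable subspaces. We do not know the exact condition in general.

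\begin{question}
Does Theorem~\ref{thm:dynamical} hold if common filtrations are excluded only on the non-zero stable quotients of $G^{\ab}$?
\end{question}

When \Ind{} fails, Proposition~\ref{prop:necessity} produces one exceptional set but does not describe them all.

\begin{question}
For an arbitrary family $\Phi$, how can the $\Phi$-automatic sets be built from polyhedral sets and from the subquotients which carry a common filtration?
\end{question}

\end{document}
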